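\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\spi}{\operatorname{s\pi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}

\title{Stable Primitivity Rank Does Not Control Character Expectations on Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Puder and Shomroni conjectured that the expectation of an irreducible stable character $\psi$ of $S_n$ on a $w$-random permutation is $O((\dim\psi)^{-\spi(w)})$, where $\spi$ is Wilton's stable primitivity rank. Ta Shma recently proved this conjecture, and two related ones, for generic words. He disproved the two related conjectures in general and left this one open.

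We show that it fails for every irreducible stable character of degree at least $2$. Moreover, there are words with arbitrarily large $\spi$ for which some character expectation exceeds $(\dim\psi)^{-1-\varepsilon}$ in absolute value. So no lower bound on $\spi$ yields a uniform improvement of Cassidy's exponent $1$. In the positive direction, we show that all three conjectures hold outside an exponentially small set of words.
\end{abstract}

\tableofcontents

\section{Introduction}

Puder and Parzanchevski \cite{PP} showed that the primitivity rank of a word $w$ determines the decay of the standard character of $S_n$ on a $w$-random permutation. Hanany and Puder \cite{HP}, and later Puder and Shomroni \cite{PS1}, proposed extensions of this theorem to all stable characters. Ta Shma \cite{TS} proved both extensions for generic words and found a counterexample to the first. Here we disprove the second, and sharpen the result on generic words.

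\subsection{Word measures and stable characters}

Let $w$ be a word in a free group and let $\psi$ be a character of a compact group. We write $\E_w[\psi]$ for the expectation of $\psi(w)$ when the letters are independent Haar-random elements.

A partition $\mu$ defines the \textbf{irreducible stable character} $\psi^\mu$ of $S_n$, whose Young diagram is $(n-|\mu|,\mu)$. Its \textbf{degree} is $|\mu|$, and its dimension is $\Theta(n^{|\mu|})$. For large $n$ the expectation $\E_w[\psi^\mu]$ is a rational function of $n$ \cite{HP}. Following \cite{PS1}, for a nontrivial such $\psi$ we define $\beta(w,\psi)$ by
\[
|\E_w[\psi]|=\Theta\big((\dim\psi)^{-\beta(w,\psi)}\big),
\]
with $\beta=\infty$ if the rational function is zero.

\subsection{The stable primitivity rank and the conjectures}

Our graphs are finite and directed, with edges labeled by letters. A graph is \textbf{folded} if no vertex has two outgoing edges, or two incoming edges, with the same label. A \textbf{core graph} is a folded graph with all degrees at least $2$. Let $W$ be the cycle spelling a cyclically reduced word $w\ne1$.

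\begin{defn}[{\cite[Definition 10.6]{Wil}, in the form of \cite[Definition 4.1]{PS1}}]\label{def:spi}
The \textbf{stable primitivity rank} $\spi(w)$ is the infimum of $-\chi(\Gamma)/d$ over connected core graphs $\Gamma$, coverings $P\to W$ of degree $d\ge1$, and label-preserving maps $P\to\Gamma$ which are
\begin{itemize}
\item \textbf{efficient}: injective on each fiber of $P\to W$;
\item \textbf{algebraic}: there is no splitting $\pi_1(\Gamma)=J_1*J_2$ with $J_1,J_2\neq1$ such that every component of $P$ is conjugate into $J_1$ or $J_2$;
\item not isomorphisms.
\end{itemize}
\end{defn}

The \textbf{primitivity rank} $\pi(w)$ is the least rank of a subgroup containing $w$ as a non-primitive element. One always has $\spi(w)\le\pi(w)-1$. The three conjectures studied in \cite{TS} are the following, where $\psi$ is any nontrivial irreducible stable character of $S_n$.

\begin{conj}[{\cite[Conjecture 1.8]{HP}}]\label{conj:HP}
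$\beta(w,\psi)\ge\pi(w)-1$.
\end{conj}

\begin{conj}[{Wilton, see \cite[Conjecture 4.7]{PS1}}]\label{conj:W}
$\spi(w)=\pi(w)-1$.
\end{conj}

\begin{conj}[{\cite[Conjecture 1.2]{PS1}}]\label{conj:PS}
$\beta(w,\psi)\ge\spi(w)$.
\end{conj}

\subsection{Previous results}

In degree $1$ we have $\beta(w,\psi^{(1)})=\pi(w)-1$ by \cite{PP}, so Conjecture \ref{conj:PS} holds there. Cassidy \cite{Cas} proved that $\beta(w,\psi)\ge1$ whenever $w\neq1$ is not a proper power. Puder and Shomroni \cite[Theorem 1.2]{PS2} proved the analogue of Conjecture \ref{conj:PS}, and its sharpness, for a family of characters of the groups $S_m\wr S_n$. That family excludes the characters of $S_n$.

The closest work is \cite{TS}. It shows that a $k$-alternating bislim structure on $w$ forces $\beta(w,\psi)\ge k$ and $\spi(w)\ge k$. It deduces that the three conjectures hold for a random word of length $\ell$ in $F_r$, except with probability $\exp(-\Omega(\ell^{1/(20r-18)}))$. It also shows that $(abab^{-1})^2cac^{-1}$ violates Conjectures \ref{conj:HP} and \ref{conj:W}. That word is reported there to satisfy Conjecture \ref{conj:PS}, which was still expected to be true.

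\subsection{Pins and new results}

Our first result determines exactly which characters satisfy Conjecture \ref{conj:PS} for all words.

\begin{thm}\label{thm:every}
For every irreducible stable character $\psi$ of $S_n$ of degree $k\ge2$, there is a word $w\in F_{17k+1}$ with
\[
\beta(w,\psi)=19-\frac2k\ <\ 31-\frac{38}{k+1}\ \le\ \spi(w).
\]
In particular, Conjecture \ref{conj:PS} is false.
\end{thm}

Our main result shows that the failure is as large as Cassidy's theorem permits.

\begin{thm}\label{thm:main}
For every $K$ and every $\varepsilon>0$ there are a word $w$ and an integer $d$ such that
\[
\spi(w)\ge K\qquad\text{and}\qquad\beta\big(w,\psi^{(d)}\big)<1+\varepsilon.
\]
\end{thm}

These words also have $\pi(w)>K$. For $\varepsilon\le1$, by \cite[Theorem 1.18]{TS}, no word automorphic to one of them has a $2$-alternating bislim structure. Our last result says that counterexamples are exponentially rare.

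\begin{thm}\label{thm:generic}
Fix $r\ge2$, and let $w\in F_r$ be a uniformly random cyclically reduced word of length $\ell$. With probability $1-e^{-\Omega(\ell)}$ we have $\spi(w)=\pi(w)-1=r-1$, and $\E_w[\psi]=O((\dim\psi)^{1-r})$ for every irreducible stable character $\psi$ of $S_n$ or of $U(n)$.
\end{thm}

The statement $\pi(w)=r$ in this theorem is due to Kapovich \cite{Kap}.

The counterexamples have the form $y^2cac^{-1}$, which we borrow from Ta Shma's example. The word $y$ is built from words that we call pins, written in $\rho$ auxiliary letters. Informally, a pin forces its endpoints to lie in a finite cover of the bouquet of $\rho$ circles, at a cost of $\rho-1$ per vertex. This happens both in Definition \ref{def:spi} and in the exponent of $\E_w[\psi]$. In the expectation, one such vertex can account for $k$ edges labeled $a$. In a folded graph it accounts for at most $(k+1)/2$ of them. Iterating the construction multiplies this discrepancy.

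The resulting words are extremely long. We do not settle the conjecture of \cite{PS1} relating $U(n)$ to stable square length.

\subsection{Organization}

Section \ref{sec:pins} constructs pins. Section \ref{sec:words} defines our words and bounds their stable primitivity rank from below. Section \ref{sec:measures} computes their character expectations and proves Theorems \ref{thm:every} and \ref{thm:main}. Section \ref{sec:generic}, which is independent of the others, proves Theorem \ref{thm:generic}.

\section{Pins}\label{sec:pins}

Fix $\rho\ge3$ and letters $x_1,\dots,x_\rho$. Let $\Delta$ be a folded graph, possibly with other labels as well. A vertex is \textbf{full} if it has an incoming and an outgoing $x_i$-edge for every $i$. Its \textbf{depth} is its distance to the nearest non-full vertex, along $x$-edges taken in either direction. The depth may be infinite. We write $V_3(\Delta)$ for the set of vertices of degree at least $3$. If a word $g$ can be read from a vertex $v$, we write $vg$ for the endpoint. The map $v\mapsto vg$ is injective.

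\subsection{Blocks}

For $\tau\ge2$, the \textbf{marker} of type $\tau$ is $\theta=x_2x_1^\tau x_2$. The \textbf{syllables} of type $\tau$ are the $\rho+1$ words $\theta,x_1\theta,\dots,x_\rho\theta$. A \textbf{block} of type $\tau$ and order $R$ is a de Bruijn word in these syllables. That is, it is a concatenation of $(\rho+1)^R+R-1$ syllables in which each sequence of $R$ syllables appears exactly once. Its \textbf{window} is $\lambda=(R+2)(\tau+3)$.

\begin{defn}\label{def:good}
A block $\xi$ is \textbf{$(h,\eta)$-good} if it is longer than its window $\lambda$ and has the following property. Let $\Delta$ be a folded graph, $S$ a set of vertices from which $\xi$ can be read, and $U$ a set of vertices of depth at most $h$. Then some proper prefix $g$ of $\xi$ satisfies
\[
|Sg\cap U|\le\eta\big(|V_3(\Delta)|+|U|/\lambda\big).
\]
\end{defn}

\begin{lem}\label{lem:good}
Given $\tau$, $h$ and $\eta>0$, every block of type $\tau$ and sufficiently large order is $(h,\eta)$-good.
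\end{lem}

\begin{proof}
The length condition is clear. Write $V_3=V_3(\Delta)$. Let $f(v)$ be the probability that a uniformly random sequence of $R$ syllables can be read from $v$. Consider the $(\rho+1)^R$ prefixes $g$ which consist of whole syllables and are followed by at least $R$ more. If $v\in Sg$, then the next $R$ syllables can be read from $v$, and they determine $g$. So the average of $|Sg\cap U|$ over these prefixes is at most $\sum_{v\in U}f(v)$. We bound this sum.

Extend the partial injections $x_i$ to permutations of the vertex set, so that the free group on $x_1,\dots,x_\rho$ acts on it. Let $D_s$ be the set of vertices from which every sequence of $s$ syllables can be read in $\Delta$. A vertex of $D_1$ has an outgoing $x_i$-edge for every $i$, so $V_3\supseteq D_1\supseteq D_2\supseteq\cdots$. Fix an integer $s_0\ge4(h+1)(2\rho+1)^{h+1}/\eta$. Choose $s\le s_0$ with $|D_s\setminus D_{s+1}|\le|V_3|/s_0$, and put $D=D_s$.

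\textit{Vertices in $D$.} For a syllable $\alpha$ we have $D_{s+1}\alpha\subseteq D$, so $|D\alpha\setminus D|\le|V_3|/s_0$. The function $g\mapsto|Dg\setminus D|$ is subadditive and invariant under inversion, and $x_i=(x_i\theta)\theta^{-1}$. Hence $|Dg\setminus D|\le2|g||V_3|/s_0$ for all $g$. If $vg\in D$ whenever $|g|\le h+1$, then $vg$ is full whenever $|g|\le h$, and so $v\notin U$. A union bound over $g$ gives $|U\cap D|\le\eta|V_3|/2$.

\textit{Vertices outside $D$.} Give $v_0$ the counting measure on the vertices. Let $(\alpha_t)_{t\in\mathbb Z}$ be independent uniform syllables, and define $(v_t)_{t\in\mathbb Z}$ by $v_t=v_{t-1}\alpha_t$. The resulting measure on walks is shift invariant. Put $Q=\lceil\sqrt R\rceil$. We divide the walks with $v_0\notin D$ into two classes.

In the first class, at least $Q$ of $v_0,\dots,v_{R-1}$ lie outside $D$. At each visit outside $D$, the next $s_0$ syllables are unreadable with conditional probability at least $(\rho+1)^{-s_0}$. Apply this at successive visits at least $s_0$ steps apart. For a given $v_0$, the probability of being in this class with $\alpha_1\cdots\alpha_R$ readable is then at most
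\[
\delta_R=\big(1-(\rho+1)^{-s_0}\big)^{Q/s_0-1}.
\]

Let $\nu$ be the measure of the second class. Each of its walks has at least $R-Q$ times $t\in[0,R)$ such that $v_0\notin D$, $v_t\in D$, and fewer than $Q$ of $v_0,\dots,v_t$ lie outside $D$. Shift the time $t$ to $0$. A walk with $v_0\in D$ has fewer than $Q$ times $t\ge0$ such that $v_{-t}\notin D$ and fewer than $Q$ of $v_{-t},\dots,v_0$ lie outside $D$. Thus $\nu(R-Q)\le Q|D|$.

Altogether,
\[
\sum_{v\in U}f(v)\le\Big(\frac\eta2+\frac Q{R-Q}\Big)|V_3|+\delta_R|U|.
\]
Both $Q/(R-Q)$ and $\lambda\delta_R$ tend to $0$ as $R\to\infty$, independently of $\Delta$.
\end{proof}

\subsection{Pins in graphs}

\begin{defn}
A \textbf{system of pins} of \textbf{strength} $b$ is a list of words $p_1,\dots,p_{2k}$, each of the form
\[
\xi_1\xi_2\cdots\xi_b\,\xi'_b\cdots\xi'_2\xi'_1.
\]
Here $\xi_s$ and $\xi'_s$ are $(h_s,1/b)$-good blocks, where $h_1=b$ and $h_{s+1}=h_s+|\xi_s|+|\xi'_s|$. All $4kb$ blocks in the system must have different types.
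\end{defn}

Systems of every strength exist: apply Lemma \ref{lem:good} for $s=1,\dots,b$ in turn. Pins are positive words.

\begin{lem}\label{lem:unique}
Let $\xi$ be a block of the system, with window $\lambda$. Each subword of $\xi$ of length $\lambda$ occurs at exactly one position in $p_1,\dots,p_{2k}$.
\end{lem}

\begin{proof}
The maximal runs of $x_1$ of length at least $2$ are exactly the centers of the markers. The subword contains $R+1$ consecutive markers. These determine the type, and hence the block. They also determine $R$ consecutive syllables, and hence the position.
\end{proof}

We will use the following count twice. Suppose that a graph has no isolated vertices and that a set $V^*$ contains all its vertices of degree other than $2$. Put $\kappa=\sum_{v\in V^*}\deg v$. Then $|V^*|\le\kappa$, and for $\lambda\ge1$,
\begin{equation}\label{eq:near}
\#\{v:\operatorname{dist}(v,V^*)\le\lambda\}\le2\lambda\kappa.
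\end{equation}

\begin{prop}\label{prop:pin}
Let $\Delta$ be a core graph. Let $\mathcal F$ be a set of paths in $\Delta$, each spelling a pin from a fixed system of strength $b$. Assume that every edge traversed by $\mathcal F$ is traversed at least twice by $\mathcal F$. Assume also that every endpoint of a path in $\mathcal F$ meets an edge whose label is not one of the $x_i$. Then at most $96k|\chi(\Delta)|/b$ of these endpoints are not full.
\end{prop}

\begin{proof}
Take $V^*=V_3(\Delta)$, so that $\kappa\le3\sum_v(\deg v-2)=6|\chi(\Delta)|$.

Consider a subpath of a member of $\mathcal F$ which lies in one block and whose length is the window $\lambda$ of that block. We claim that it meets $V^*$. Otherwise its interior vertices meet no other edges, and so are not endpoints of members of $\mathcal F$. A second traversal of one of its edges then follows the whole subpath. By Lemma \ref{lem:unique}, both traversals are at the same position of the same pin. As $\Delta$ is folded they coincide, a contradiction. Thus every vertex visited during a block is within distance $\lambda$ of $V^*$.

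Fix a pin, and let $S$ be the set of non-full initial vertices of members of $\mathcal F$ spelling it. For each $s\le b$, apply Definition \ref{def:good} to $\xi_s$ and the set $S\xi_1\cdots\xi_{s-1}$. Take $U$ to be the vertices of depth at most $h_s$ within distance $\lambda$ of $V^*$. By \eqref{eq:near}, at some time during $\xi_s$, all but $3\kappa/b$ of the paths from $S$ are at depth greater than $h_s$. They started at depth $0$, so they are at depth at most $h_{s+1}$. They also occupy distinct vertices.

So for each $s$ there are at least $|S|-3\kappa/b$ vertices with depth in $(h_s,h_{s+1}]$. These $b$ sets of vertices are disjoint and contained in $V^*$. Hence $b|S|-3\kappa\le\kappa$, and $|S|\le24|\chi(\Delta)|/b$.

The same argument with the blocks $\xi'_s$ applies to the paths whose terminal vertex is not full. Summing over the two ends of the $2k$ pins gives the result.
\end{proof}

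\section{Words with large stable primitivity rank}\label{sec:words}

\subsection{The construction}

Let $k\ge2$. Given a system of pins and new letters $y,z_2,\dots,z_k$, put
\begin{equation}\label{eq:u}
u(y)=p_1\,y\,p_2\prod_{l=2}^k\big(z_l\,y\,z_l^{-1}\,p_{2l-1}\,z_l\,p_{2l}\big).
\end{equation}
Now fix $m,q\ge1$ and $\rho_1,\dots,\rho_m\ge3$. For each \textbf{level} $i=1,\dots,m$, let $u_i$ be a word of the form \eqref{eq:u}, with pins of strength $b$ in $\rho_i$ letters. Different levels use disjoint sets of $x$-letters and $z$-letters. With two further letters $a,c$, define
\begin{equation}\label{eq:w}
a_0=a^q,\qquad a_i=u_i(a_{i-1}),\qquad w=a_m^2\,cac^{-1}.
\end{equation}
No cancellation occurs, and $w$ is cyclically reduced. The strength $b$ is always chosen last, large in terms of $k,m,q$ and the $\rho_i$.

\subsection{The lower bound}

\begin{prop}\label{prop:spi}
Put $t=(k-1)/2$, and let $L\ge1$. Assume that $\rho_i-3\ge Lt^{i-1}$ for $i<m$, and that $\rho_m-3\ge L(t^{m-1}+t^m)$. If $b$ is large enough, then $\spi(w)\ge(L-1)/q$.
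\end{prop}

Fix a map $P\to\Gamma$ of degree $d$ as in Definition \ref{def:spi}. We first replace $\Gamma$ by a $2$-complex in which the levels are visible.

Introduce new labels $y_0,\dots,y_m$. For each path in $\Gamma$ spelling $a_i$, add a $y_i$-edge with the same endpoints. Also add a $2$-cell, which we call a \textbf{cell of level $i$}, between this edge and the corresponding path spelling $u_i(y_{i-1})$. For $i=0$ use the path spelling $a^q$. The resulting complex $Y_0$ has a folded $1$-skeleton. It collapses onto $\Gamma$, starting from level $m$. The cycles of $P$ are homotopic in $Y_0$ to a family $\widehat P$ of cycles spelling powers of $y_m^2cac^{-1}$.

Let $Y\subseteq Y_0$ be a minimal subcomplex which contains $\widehat P$ and whose inclusion is a homotopy equivalence. Then $\chi(Y)=\chi(\Gamma)$.

\begin{lem}\label{lem:twice}
The cycles of $\widehat P$ and the boundaries of the $2$-cells of $Y$ together traverse each edge of $Y$ at least twice.
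\end{lem}

\begin{proof}
Suppose that $e$ is traversed at most once. If $e$ lies on a $2$-cell, we can collapse that cell through $e$, contrary to minimality. So $e$ lies on no $2$-cell.

If $e$ separates $Y$, then $\widehat P$ avoids $e$. By algebraicity, one side of $e$ is simply connected. That side contains no cycle of $\widehat P$. It is contractible, being a retract of the aspherical complex $Y$. Removing it together with $e$ contradicts minimality.

If $e$ does not separate, then $\pi_1(Y)=\pi_1(Y-e)*\mathbb Z$. If $\widehat P$ avoids $e$, this contradicts algebraicity. Otherwise we may take the cycle through $e$ as the generator of $\mathbb Z$, and all other cycles lie in $Y-e$. Algebraicity then forces $\pi_1(Y-e)=1$. So $P$ is a single cycle generating $\pi_1(\Gamma)$, and $P\to\Gamma$ is an isomorphism, which is excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spi}]
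By Lemma \ref{lem:twice}, the $1$-skeleton $Y^{(1)}$ is a core graph. Put
\[
C=-\chi(Y^{(1)})=\tfrac12\sum_v(\deg v-2).
\]
Let $N_i$ be the number of cells of level $i$ in $Y$. Since $Y^{(1)}$ is folded, distinct cells of one level occupy distinct vertices at each position of their boundary word. For $i\ge1$, let $S_i$ be the set of endpoints of the pins on the boundaries of these cells. Then $N_i\le|S_i|$.

Let $Z_i$ be the set of vertices which are full for the $x$-letters of level $i$. Counting degrees gives $\sum_i(\rho_i-1)|Z_i|\le C$. These letters occur only in the pins of level $i$. So Lemma \ref{lem:twice} and Proposition \ref{prop:pin} give $|S_i|\le|Z_i|+96kC/b$. For large $b$ it follows that
\begin{equation}\label{eq:cost}
\sum_{i=1}^m(\rho_i-2)|S_i|\le\Big(1-\frac1{\max_i\rho_i}\Big)C+\frac{96kC}b\sum_{i=1}^m\rho_i\le C.
\end{equation}

We claim that for $1\le i\le m$,
\begin{equation}\label{eq:level}
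N_{i-1}\le|S_i|+tN_i.
\end{equation}
The cells of level $i-1$ traverse $N_{i-1}$ distinct $y_{i-1}$-edges, once each. By Lemma \ref{lem:twice}, each of these edges lies on a cell of level $i$. We count their $2N_{i-1}$ ends.

Since the graph is folded, at most $2|S_i|$ of the ends are at vertices of $S_i$. An edge read at the first occurrence of $y$ in \eqref{eq:u} has both its ends in $S_i$. Now fix $l\ge2$. Let $A,A',A''$ be the sets of heads of the $z_l$-edges read at the three occurrences of $z_l^{\pm1}$ in \eqref{eq:u}, in order. Each set has size $N_i$, and $A''\subseteq S_i$. Lemma \ref{lem:twice} gives $A''\subseteq A\cup A'$. Therefore
\[
|A\setminus S_i|+|A'\setminus S_i|\le2N_i-|A''|=N_i.
\]
The edges read at the $l$-th occurrence of $y$ go from $A$ to $A'$, so at most $N_i$ of their ends lie outside $S_i$. Thus $2N_{i-1}\le2|S_i|+(k-1)N_i$, which is \eqref{eq:level}.

Iterating \eqref{eq:level} and using $N_m\le|S_m|$, we obtain
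\[
LN_0\le L\sum_{i=1}^mt^{i-1}|S_i|+Lt^m|S_m|\le\sum_{i=1}^m(\rho_i-3)|S_i|.
\]
Together with \eqref{eq:cost}, this gives
\[
-\chi(\Gamma)=C-\sum_{i=0}^mN_i\ge\sum_{i=1}^m(\rho_i-3)|S_i|-N_0\ge(L-1)N_0.
\]
Finally, by efficiency $\widehat P$ traverses $d$ distinct $a$-edges, once each. They all lie on cells of level $0$, so $d\le qN_0$.
\end{proof}

\section{Character expectations}\label{sec:measures}

Permutations act on the right, and $(n)_d=n(n-1)\cdots(n-d+1)$. Throughout, $n\to\infty$ while all words stay fixed. Implied constants may depend on the words.

\subsection{Pins in random permutations}

Let $x_1,\dots,x_\rho\in S_n$ be independent and uniform, and let $\G$ be the event that they generate a transitive group. Fix $L\ge0$. If no orbit has size at least $n-L$, then some invariant set has size in $(L,n/2]$. Hence
\begin{equation}\label{eq:orbit}
\PP[\text{no orbit has size}\ge n-L]\le\sum_{L<j\le n/2}\binom nj^{1-\rho}=O\big(n^{-(\rho-1)(L+1)}\big).
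\end{equation}

We show that, given $\G$, pins behave like independent uniform permutations to very high order. The proof sums over coincidence patterns, as in \cite{Nic}. It centers each step and gains from edges used only once, as in Bordenave's proof of Friedman's theorem \cite{Bor}. The gain comes from the following estimate.

\begin{lem}\label{lem:diff}
For fixed $e,d,t$,
\[
\sum_{i=0}^t\binom ti\frac{(-1/(n)_d)^{t-i}}{(n)_{e+di}}=O\big(n^{-e-dt-t/2}\big).
\]
\end{lem}

\begin{proof}
Expand $n^e(n)_d^i/(n)_{e+di}$ in powers of $1/n$. Its logarithm has no constant term, and the coefficient of $n^{-s}$ there is a polynomial in $i$ of degree at most $s+1\le2s$. So in the series itself the coefficient of $n^{-s}$ has degree at most $2s$. The $t$-th finite difference kills it when $2s<t$.
\end{proof}

\begin{prop}\label{prop:mix}
Fix $\rho\ge3$ and $k,d,M\ge1$. If the strength $b$ is large enough, then uniformly over injective $d$-tuples $\mathbf s_i,\mathbf t_i$ in $[n]$,
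\[
\PP[\mathbf s_ip_i=\mathbf t_i\text{ for all }i\le2k\mid\G]=(n)_d^{-2k}+O(n^{-M}).
\]
\end{prop}

\begin{proof}
Let $A(g)$ be the permutation matrix of $g$ on injective $d$-tuples, with $1/(n)_d$ subtracted from every entry. Then $A(gg')=A(g)A(g')$. Since $\PP[\G]\to1$, it suffices to show that for every nonempty $J\subseteq[2k]$,
\begin{equation}\label{eq:centered}
\E\Big[\one_\G\prod_{i\in J}A(p_i)_{\mathbf s_i,\mathbf t_i}\Big]=O(n^{-M}).
\end{equation}

\textit{Expansion.} Expand each $A(p_i)$ letter by letter. This gives a sum over \textbf{trajectories}, which assign an injective $d$-tuple to each prefix of each $p_i$ with $i\in J$. A trajectory consists of at most $\sigma=2kd$ \textbf{strands}, one for each pin and coordinate. Each letter of a pin gives a \textbf{step} $s$, which consists of $d$ labeled edges on $[n]$. The step contributes the factor $\one_s-1/(n)_d$. Here, for any set $E$ of labeled edges, $\one_E$ indicates that the random permutations contain all of them.

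Call a step \textbf{isolated} if each of its $2d$ points is visited only once by the trajectory and is not the end of a strand. Let $I$ be the set of isolated steps. Expand the factors of all other steps. Each of those steps becomes either \textbf{present}, with factor $\one_s$, or \textbf{absent}, with factor $-1/(n)_d$. Let $E$ be the union of the present steps. We may assume that $E$ is folded, as otherwise $\one_E=0$.

Let $\Delta$ be the folded graph on the visited points formed by $E$ and the isolated steps. Form $G$ from $\Delta$ by adding $d$ new edges for each absent step, allowing parallel edges. The strands are directed paths covering $G$. Writing $v(\cdot)$ and $e(\cdot)$ for the numbers of vertices and edges, our term is
\begin{equation}\label{eq:term}
O\big(n^{e(\Delta)-e(G)}\big)\cdot\E\Big[\one_\G\one_E\prod_{s\in I}\big(\one_s-1/(n)_d\big)\Big].
\end{equation}
There are boundedly many patterns of coincidences and of present steps, and each pattern occurs for $O(n^{v(G)})$ trajectories. The expectation in \eqref{eq:term} is $O(n^{-e(\Delta)})$, so a pattern contributes $O(n^{\chi(G)})$. We may therefore assume that $\chi(G)\ge-M$. The graph $G$ has at most $\sigma$ components, so $\chi(G)\le\sigma$ and its first Betti number is at most $M+\sigma$.

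We may also assume that every component of $\Delta$ has a non-full vertex. Indeed, a component with only full vertices lies in $E$, and then $\one_\G\one_E=0$ for large $n$.

\textit{There are many isolated steps.} Let $V^*$ consist of the ends of the strands and the vertices of $G$ of degree other than $2$. There are at most $2\sigma$ ends, and all other vertices have degree at least $2$. Hence
\[
\kappa=\sum_{v\in V^*}\deg v\le3\sum_v(\deg v-2)+8\sigma\le6M+8\sigma.
\]
Take $b>3(6M+8\sigma)$. Full vertices of $\Delta$ lie in $V^*$, so all depths in $\Delta$ are at most $\kappa\le b$.

Every visit to a vertex outside $V^*$ traverses both edges at that vertex. An absent step is not isolated, and its edges are traversed only once, so one of them meets $V^*$. Thus there are at most $\kappa$ absent steps.

Fix $i\in J$. At least $2b-\kappa$ blocks of $p_i$ contain no absent step, so the $d$ strands read them inside $\Delta$. Apply Definition \ref{def:good} to such a block, with $U$ the set of vertices within distance $\lambda$ of $V^*$ in $G$. By \eqref{eq:near} the bound is at most $3\kappa/b<1$. So at some time all $d$ strands are outside $U$.

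The next step is isolated. Indeed, each of its edges lies on a subpath of the block which has length $\lambda$ and avoids $V^*$. Any visit to a point of this subpath follows all of it. By Lemma \ref{lem:unique}, that visit is at the same position of the same pin. It belongs to the same strand because the tuples are injective. Hence $|I|\ge2b-\kappa\ge b$.

\textit{The gain.} Put $L=v(G)+M$. Let $\Lambda$ range over the folded graphs labeled by the $x_i$, on at most $L$ points of $[n]$, whose vertices are all full. The empty graph is included. Whenever some orbit has size at least $n-L$, we have
\[
\one_\G=\sum_\Lambda(-1)^{\#\text{components of }\Lambda}\,\one_\Lambda.
\]
The right side is always $O(n^L)$. By \eqref{eq:orbit}, substituting it in \eqref{eq:term} causes an error of $O(n^{-L})$ per trajectory, and so of $O(n^{-M})$ in total.

Fix $\Lambda$ with $j$ vertices, $j'$ of which lie in $\Delta$. It has $\rho j$ edges. By the bound on the Betti number, at most $j'+M+\sigma$ of them lie in $\Delta$. At most $2j$ isolated steps touch $\Lambda$. Expand their factors, and apply Lemma \ref{lem:diff} to the remaining isolated steps, separately for each letter. This gives
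\[
\E\Big[\one_\Lambda\one_E\prod_{s\in I}\big(\one_s-1/(n)_d\big)\Big]=O\big(n^{-e(\Delta)-\rho j+(j'+M+\sigma)-(|I|/2-j)}\big).
\]
There are $O(n^{j-j'})$ such graphs $\Lambda$, and $\rho\ge3$. So the sum over all $\Lambda$ is $O(n^{-e(\Delta)+M+\sigma-b/2})$. The pattern thus contributes $O(n^{\chi(G)+M+\sigma-b/2})+O(n^{-M})$. This is $O(n^{-M})$ by our choice of $b$, which proves \eqref{eq:centered}.
\end{proof}

\subsection{One level}

Let $V_\phi$ denote the representation with character $\phi$, and let $\langle\cdot,\cdot\rangle$ be the usual inner product of functions on $S_n$. We use two classical facts about $\phi=\psi^\nu$, where $|\nu|=d$ and $n$ is large.

\begin{itemize}
\item[(R1)] By Young's rule, $V_\phi$ is a summand of the permutation representation on injective $d$-tuples. It has no nonzero vector fixed by the pointwise stabilizer of fewer than $d$ points. Hence $\phi$ is orthogonal to any function that depends only on the images of fewer than $d$ given points.
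\item[(R2)] By Murnaghan and Littlewood \cite{Mur,Lit}, $V_\phi^{\otimes k}$ is a sum of irreducible stable representations of degree at most $kd$, with multiplicities independent of $n$. For $|\mu|=kd$, the multiplicity of $\psi^\mu$ is the coefficient of the Schur function $s_\mu$ in $s_\nu^k$. In particular, $\psi^{(kd)}$ occurs once if $\nu=(d)$, and does not occur otherwise.
\end{itemize}

For $u$ as in \eqref{eq:u} and a class function $f$, put
\[
Tf(g)=\E[f(u(g))],
\]
where we average over the $x$-letters and $z$-letters. This is again a class function. Since $y$ occurs $k$ times in $u$, the function $T\phi$ is a linear combination of matrix coefficients of $V_\phi^{\otimes k}$. So only constituents of $V_\phi^{\otimes k}$ appear in it.

\begin{prop}\label{prop:T}
Fix $\rho\ge3$, $k\ge2$ and $D\ge1$. If $b$ is large enough, the following hold for $1\le d\le D$.
\begin{enumerate}
\item If $\phi$ is an irreducible stable character of degree $d$, then $\max|T\phi|=O(n^{-(\rho-1)d})$.
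\item Let $\mu\vdash kd$, with $d=1$ or $\mu=(kd)$. If $\rho-1>(2k-1)d$, then
\[
\big|\langle T\psi^{(d)},\psi^\mu\rangle\big|=\Theta\big(n^{-(\rho+2k-2)d}\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $Z\subseteq[n]$ with $|Z|\le2D$, let $\mathcal E_Z$ be the event that $[n]\setminus Z$ is an orbit of $x_1,\dots,x_\rho$. These events are disjoint. The probability of $\mathcal E_Z$ depends only on $|Z|$, and is $(1+o(1))\binom n{|Z|}^{-\rho}$. By \eqref{eq:orbit} and $|\phi|\le n^d$, the event that none of them holds contributes $O(n^{-(\rho-1)(d+1)})$ to $T\phi$.

Condition on $\mathcal E_Z$, on the action on $Z$, and on the $z_l$. The action on $[n]\setminus Z$ is then uniform among transitive actions. Write $p_i=p_i'p_i''$, with $p_i'$ supported on $Z$ and $p_i''$ on its complement. By (R1), $\phi(u(g))$ is a sum of $n^{O(kd)}$ bounded multiples of indicators, each prescribing at most $d$ values of every $p_i''$. Apply Proposition \ref{prop:mix} with $M$ large. It lets us replace the $p_i''$ by independent uniform permutations of $[n]\setminus Z$, with an error of $O(n^{-(\rho-1)(d+1)})$.

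In the trace on $V_\phi$, each $p_i''$ now averages to the orthogonal projection $\Pi_Z$ onto the vectors fixed by the pointwise stabilizer of $Z$. By (R1), $\Pi_Z=0$ if $|Z|<d$. Its rank is at most the number of orbits of that stabilizer on $d$-tuples, which is bounded. So the conditional expectation of the trace is bounded, and the sets $Z$ of size $j\ge d$ contribute $O(n^{-(\rho-1)j})$. This proves the first part.

Now let $\phi=\psi^{(d)}$. For a $d$-set $Y$, let $e_Y$ be the normalized projection to $V_\phi$ of the basis vector $Y$ of the permutation representation on $d$-sets. By Young's rule, $\Pi_Z$ has rank one when $|Z|=d$. Its image is spanned by $e_Z$, which every $p_i'$ fixes.

The inner product $\omega(Y,Y')$ of $e_Y$ and $e_{Y'}$ depends only on $s=|Y\setminus Y'|$. Call it $\omega_s$. By (R1), $\sum_{Y\supset Y_0}e_Y=0$ for every $(d-1)$-set $Y_0$. This gives $(s+1)\omega_s+(n-d-s)\omega_{s+1}=0$ for $s<d$, and so
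\[
\omega_s=(-1)^s\binom{n-d}s^{-1}.
\]
Replace each pin in \eqref{eq:u} by $\Pi_Z$, and put $Y_1=Z$ and $Y_l=Zz_l$. We obtain
\begin{equation}\label{eq:Tmain}
T\phi(g)=\sum_{|Z|=d}\PP[\mathcal E_Z]\,F_Z(g)+O\big(n^{-(\rho-1)(d+1)}\big),
\end{equation}
where, with $Y_2,\dots,Y_k$ independent uniform $d$-sets,
\[
F_Z(g)=\E\Big[\prod_{l=1}^k\omega(Y_l,Y_lg)\prod_{l=2}^k\omega(Z,Y_l)\Big].
\]

By Newton interpolation in $|Y\cap Yg|$, there are numbers $\gamma_j$ such that
\[
\omega(Y,Yg)=\sum_{X\subseteq Y}\gamma_{|X|}\one[Xg\subseteq Y],\qquad
\gamma_d=\sum_{s=0}^d(-1)^s\binom ds\omega_s=1+o(1).
\]
Substitute this in $F_Z$ and pair with $\psi^\mu$. By (R1), a term vanishes unless its sets $X_l\subseteq Y_l$ cover $kd$ points. This means that $X_l=Y_l$ for all $l$ and that the $Y_l$ are pairwise disjoint. They are disjoint with probability $1-o(1)$, and then $\omega(Z,Y_l)=\omega_d$ for $l\ge2$.

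The surviving product of indicators is the indicator of a Young subgroup $H\cong S_d^k\times S_{n-kd}$. Its inner product with $\psi^\mu$ is $\dim V_{\psi^\mu}^H/[S_n:H]$. By Young's rule, the numerator is the Kostka number $K_{\mu,(d^k)}$, which is positive in both our cases. Hence
\[
\langle F_Z,\psi^\mu\rangle=(1+o(1))\,\frac{\omega_d^{k-1}K_{\mu,(d^k)}}{[S_n:H]}.
\]
This does not depend on $Z$, and its absolute value is $\Theta(n^{-(2k-1)d})$. So the sum in \eqref{eq:Tmain} contributes a term of exact order $n^{-(\rho-1)d-(2k-1)d}$. It dominates the error because $\rho-1>(2k-1)d$.
\end{proof}

\subsection{Several levels}

\begin{prop}\label{prop:beta}
Let $w$ be given by \eqref{eq:w}, and assume that $\rho_i-1>(2k-1)(1+k+\dots+k^{m-1})$ for all $i$. Let $\psi=\psi^{(qk^m)}$. If $m=q=1$, we also allow any irreducible stable character $\psi$ of degree $k$. If $b$ is large enough, then
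\[
\beta(w,\psi)=1+\frac1q\sum_{i=1}^m\frac{\rho_i+2k-2}{k^i}.
\]
\end{prop}

\begin{proof}
Write $f^{[q]}(g)=f(g^q)$, and let $T_i$ be the operator of level $i$. Averaging over $c$ gives $\E_w[\psi]=\E[\psi(a_m^2)\psi(a)]/\dim\psi$, by Schur's lemma. Now average over the levels $m,\dots,1$ in turn, expanding in irreducible characters each time. We get
\begin{equation}\label{eq:chain}
\dim\psi\cdot\E_w[\psi]=\sum_{\phi_0,\dots,\phi_m}\langle\psi^{[2]},\phi_m\rangle\,\langle\phi_0^{[q]},\psi\rangle\prod_{i=1}^m\langle T_i\phi_i,\phi_{i-1}\rangle.
\end{equation}
For irreducible $\phi$ and $\phi'$, the number $\langle\phi^{[q]},\phi'\rangle$ is the trace of the cyclic shift on the multiplicity space of $V_{\phi'}$ in $V_\phi^{\otimes q}$. So by (R2) the first two factors are bounded. Also by (R2), in a nonzero term all the $\phi_i$ are stable, and
\[
\deg\phi_m\le2\deg\psi,\qquad\deg\phi_{i-1}\le k\deg\phi_i,\qquad\deg\psi\le q\deg\phi_0.
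\]
Put $d_i=k^{m-i}$ and $D=2qk^{2m}$. Then $d_i\le\deg\phi_i\le D$ for all $i$. In particular there are boundedly many terms. Choose $b$ so that Proposition \ref{prop:T} holds at every level with this $D$.

Consider first the terms with $\deg\phi_i=d_i$ for all $i\ge1$, which forces $\deg\phi_0=d_0$. If $m=q=1$, then $\phi_0=\psi$ and $\phi_1=\psi^{(1)}$. If $\psi=\psi^{(qk^m)}$, then (R2) forces $\phi_i=\psi^{(d_i)}$ for $i=0,\dots,m$ in turn. In both cases there is a single such term.

In this term $|\langle\phi_0^{[q]},\psi\rangle|=1$, because the multiplicity space is a line. All Frobenius--Schur indicators of symmetric groups equal $1$, so the branching rule gives
\[
\langle\psi^{[2]},\psi^{(1)}\rangle=\E_{g\in S_{n-1}}[\psi(g^2)]-\E_{g\in S_n}[\psi(g^2)]=\#\{\text{corners of the diagram of }\psi\}-1\ge1.
\]
By the second part of Proposition \ref{prop:T}, the term has exact order $n^{-\sum_{i\ge1}(\rho_i+2k-2)d_i}$.

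Every other term has $\deg\phi_j>d_j$ for some $j\ge1$. By the first part of Proposition \ref{prop:T}, it is
\[
O\big(n^{-\sum_{i\ge1}(\rho_i-1)d_i-(\rho_j-1)}\big).
\]
This is of smaller order, by the assumption on $\rho_j$. Since $\dim\psi=\Theta(n^{qk^m})$, the formula follows from \eqref{eq:chain}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:every} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:every}]
Take $m=q=1$ and $\rho_1=16k$. The word $w$ has $16k+(k-1)+2=17k+1$ distinct letters. Proposition \ref{prop:beta} gives $\beta(w,\psi)=19-2/k$. Proposition \ref{prop:spi} with $L=2(16k-3)/(k+1)$ gives $\spi(w)\ge31-38/(k+1)$. For $k=2$ these numbers are $18$ and $55/3$. For $k\ge3$ the second exceeds $19$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $K$ is a positive integer. Given $m$, put
\[
t=2^m,\qquad k=2t+1,\qquad q=3k^m,\qquad L=Kq+1.
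\]
Let $\rho_i=3+Lt^{i-1}$ for $i<m$, and let $\rho_m=3+L(t^{m-1}+t^m)$. Proposition \ref{prop:spi} gives $\spi(w)\ge K$.

We have $\rho_i-1>3k^m>(2k-1)(1+k+\dots+k^{m-1})$, so Proposition \ref{prop:beta} applies. With $d=qk^m$ it gives
\[
\beta\big(w,\psi^{(d)}\big)\le1+\frac1q\cdot\frac{2k+1}{k-1}+\frac Lq\Big(\frac1{k-t}+\frac{t^m}{k^m}\Big)\le1+\frac3q+\frac{K+1}{2^{m-1}}.
\]
This is less than $1+\varepsilon$ when $m$ is large.
\end{proof}

\section{Generic words}\label{sec:generic}

A \textbf{diagram} of degree $d$ for $w$ consists of a covering $P\to W$ of degree $d$ and a surjective label-preserving map from $P$ to a graph $H$, which need not be folded. We require that each edge of $H$ is covered at least twice, and that no two edges of $P$ have the same image in both $W$ and $H$.

We use the following reduction. It is the content of the proofs of Corollary 1.17 and Theorem 1.18 in \cite{TS}; see Sections 4.2 and 4.3 there, which build on \cite{Cas} and \cite{MdlS}.

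\begin{thm}[\cite{TS}]\label{thm:reduction}
Let $w\neq1$ be cyclically reduced and not a proper power. Suppose that $-\chi(H)\ge\alpha d$ for every diagram for $w$, of any degree $d$. Then $\spi(w)\ge\alpha$, and $\E_w[\psi]=O((\dim\psi)^{-\alpha})$ for every irreducible stable character $\psi$ of $S_n$ or $U(n)$.
\end{thm}

In \cite{TS} the hypothesis is verified using bislim structures. We verify it by counting subwords along the arcs of $H$. Related counts appear in \cite{AO,CW,Kap}.

\subsection{Subwords of a random word}

Put $\nu=2r-1$. An \textbf{occurrence} of a reduced word is a path in $W$, in either direction, which spells it. Fix an integer $L_0$. Call an edge of $W$ \textbf{periodic} if it lies on a reduced path, of length between $L_0$ and $\ell$, whose label has a period of at most half its length.

\begin{lem}\label{lem:random}
For every $\varepsilon\in(0,1)$ there is an $L_0$ such that the following hold with probability $1-e^{-\Omega(\ell)}$.
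\begin{enumerate}
\item Every reduced word of length $j$, with $1\le j\le L_0+2$, has $(1\pm\varepsilon)\ell/(r\nu^{j-1})$ occurrences.
\item If a word of length at least $L_0$ has two or more occurrences, they cover at most $\varepsilon\ell$ edges of $W$.
\item At most $\varepsilon\ell$ edges of $W$ are periodic.
\end{enumerate}
\end{lem}

\begin{proof}
A positive proportion of reduced words are cyclically reduced, so we may estimate probabilities for a random reduced word. The first item is then the large deviation bound for a finite irreducible Markov chain.

Put $\delta=\varepsilon/30$, and cut $W$ open at its base point. A \textbf{scheme} is a family of disjoint intervals, each of length at least $L_0/2$, with total length at least $\delta\ell$. Each interval $I$ comes with a source interval which starts earlier. The scheme prescribes either that $I$ spells the same word as its source, or that it is disjoint from its source and spells the inverse. We require that all the sources coincide, or else that the source of each $I$ starts at most $|I|$ places before $I$.

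For large $\ell$ there are at most $\exp(O(\ell\log L_0/L_0))$ schemes. A scheme determines at least $\delta\ell$ letters from earlier letters, so $w$ obeys it with probability at most $\nu^{-\delta\ell}$. For large $L_0$, then, $w$ obeys no scheme, except with probability $e^{-\Omega(\ell)}$. Assume that it obeys none.

Every word with two occurrences is shorter than $4\delta\ell$. Otherwise take two occurrences of a word of length $\lceil4\delta\ell\rceil$. The cut splits them into at most three matching pairs of intervals. The longest pair is a scheme, because inside a reduced word a subword cannot overlap its inverse.

For the second item, take a maximal family of disjoint occurrences which do not cross the cut. All are copies of the first one or of its inverse, so their total length is less than $5\delta\ell$. Hence the occurrences not crossing the cut cover at most $15\delta\ell$ edges. The others cover at most $8\delta\ell$.

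For the third item, the paths defining periodic edges are shorter than $8\delta\ell$. Those crossing the cut thus cover at most $16\delta\ell$ edges. Among the others, choose disjoint ones covering at least half of their union, and delete the first period of each. This leaves a scheme unless the union has fewer than $4\delta\ell$ edges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}

Let $\varepsilon$ be small in terms of $r$, and let $w$ satisfy the conclusions of Lemma \ref{lem:random}. By the second item, $w$ is not a proper power. By the first, its Whitehead graph is complete, so $w$ is not primitive by Whitehead's cut-vertex lemma. Thus $\spi(w)\le\pi(w)-1\le r-1$. By Theorem \ref{thm:reduction}, it remains to show that every diagram satisfies $-\chi(H)\ge(r-1)d$.

Give the periodic edges of $W$ weight $0$. For each letter, divide a total weight of $1$ equally among the non-periodic edges with that label. Every weight is at most $(1+O_r(\varepsilon))r/\ell$. The \textbf{load} of an edge of $H$ is the total weight of the edges of $P$ above it, with weights pulled back from $W$. Each load is at most $1$, and the loads sum to $rd$.

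The graph $H$ has no leaves, since $w$ is cyclically reduced. No component is a cycle, since that would give arbitrarily long words with two occurrences. So the vertices of degree at least $3$ cut $H$ into arcs. If $p,p'$ denote the degrees at the two ends of an arc, then
\[
-\chi(H)=\sum_{\text{arcs}}\Big(1-\frac1p-\frac1{p'}\Big).
\]
It therefore suffices to prove that every arc satisfies
\begin{equation}\label{eq:arc}
\text{total load of the arc}\ \le\ \frac r{r-1}\Big(1-\frac1p-\frac1{p'}\Big).
\end{equation}
Replace $p$ and $p'$ by $\min(p,2r)$ and $\min(p',2r)$, which can only lower the right side. Let the arc have length $j$. Its traversals give distinct occurrences of its label, and there are at least two of them.

Suppose that $j\ge L_0$. If three occurrences in the same direction share an edge, then two of them are offset by at most $j/2$, and the edge is periodic. So a non-periodic edge lies on at most four occurrences. By the second item of Lemma \ref{lem:random}, the load is $O_r(\varepsilon)$. The right side of \eqref{eq:arc} is at least $1/3$, so \eqref{eq:arc} holds.

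Suppose that $j<L_0$. Extending a traversal by one letter at each end gives one of at most $(p-1)(p'-1)$ reduced words of length $j+2$. By the first item of Lemma \ref{lem:random}, the load is at most
\[
(1+O_r(\varepsilon))\,(p-1)(p'-1)\,j\nu^{-j-1}.
\]
For integers $p,p'\ge3$, the function
\[
g(p,p')=\frac r{r-1}\cdot\frac{1-1/p-1/p'}{(p-1)(p'-1)}
\]
is strictly decreasing in each variable. Indeed, $g(p,p')-g(p+1,p')$ has the sign of $1-1/p'-2/(p+1)>0$. Also $g(2r,2r)=\nu^{-2}$, while $j\nu^{-j-1}\le\frac23\nu^{-2}$ for $j\ge2$. So for small $\varepsilon$, \eqref{eq:arc} holds unless $j=1$ and $p=p'=2r$.

In that last case the arc is a single edge, so its load is at most $1$. This is exactly the right side of \eqref{eq:arc}. \qed

\begin{thebibliography}{MdlS}
\bibitem[AO]{AO} G. Arzhantseva and A. Ol'shanskii, The class of groups all of whose subgroups with lesser number of generators are free is generic, Math. Notes 59 (1996).
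\bibitem[Bor]{Bor} C. Bordenave, A new proof of Friedman's second eigenvalue theorem and its extension to random lifts, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem[CW]{CW} D. Calegari and A. Walker, Random rigidity in the free group, Geom. Topol. 17 (2013).
\bibitem[Cas]{Cas} E. Cassidy, Random permutations acting on $k$-tuples have near-optimal spectral gap and $k=\mathrm{poly}(n)$, preprint, 2024.
\bibitem[HP]{HP} L. Hanany and D. Puder, Word measures on symmetric groups, arXiv:2009.00897.
\bibitem[Kap]{Kap} I. Kapovich, Primitivity rank for random elements in free groups, arXiv:2109.09400.
\bibitem[Lit]{Lit} D. E. Littlewood, Products and plethysms of characters with orthogonal, symplectic and symmetric groups, Canad. J. Math. 10 (1958).
\bibitem[MdlS]{MdlS} M. Magee and M. de la Salle, Strong asymptotic freeness of Haar unitaries in quasi-exponential dimensional representations, preprint, 2024.
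\bibitem[Mur]{Mur} F. D. Murnaghan, The analysis of the Kronecker product of irreducible representations of the symmetric group, Amer. J. Math. 60 (1938).
\bibitem[Nic]{Nic} A. Nica, On the number of cycles of given length of a free word in several random permutations, Random Structures Algorithms 5 (1994).
\bibitem[PP]{PP} D. Puder and O. Parzanchevski, Measure preserving words are primitive, J. Amer. Math. Soc. 28 (2015), 63--97.
\bibitem[PS1]{PS1} D. Puder and Y. Shomroni, Stable invariants of words from random matrices, arXiv:2311.17733.
\bibitem[PS2]{PS2} D. Puder and Y. Shomroni, Stable invariants of words from random matrices II: formulas and extensions, arXiv:2509.17271.
\bibitem[TS]{TS} N. Ta Shma, Cycle counting and character expectations using alternating structures, arXiv:2608.27593.
\bibitem[Wil]{Wil} H. Wilton, Rational curvature invariants for 2-complexes, arXiv:2210.09853.
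\end{thebibliography}

\end{document}
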